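\documentclass[12pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\I}{I}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Disorder chaos in diluted spin glass models\\ at every connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove disorder chaos, with exponential bounds and for every fixed connectivity, in the random $K$-sat model, the diluted $K$-spin antiferromagnet and spin glass with even $K$, and the independent set model. When an arbitrarily small proportion of the clauses is resampled, the overlap between the two systems concentrates at a deterministic value at every positive temperature. At zero temperature the same holds for all pairs of near maximizers simultaneously, provided that ties are broken by a random external field, however weak. The main step involves no Hamiltonian. For any rule that assigns a random configuration to an instance and treats the variables symmetrically, resampling destroys all of the overlap except the part explained by the neighborhoods of the variables.
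\end{abstract}

\section{Introduction}

Fix an integer $K\geq 2$. A clause $e=(J;i_1,\ldots,i_K)$ consists of a sign $J$, which takes finitely many values, and $K$ indices in $[N]=\{1,\ldots,N\}$. It contributes $\theta_e(\sigma)=\theta(\sigma_{i_1},\ldots,\sigma_{i_K})\in\{-1,0\}$ to the energy of a configuration $\sigma\in\{-1,+1\}^N$, where $\theta$ is one of the following functions.

\medskip\noindent
{\bf Example 1.} ($K$-spin antiferromagnet, $K$ even) $\ \theta=-(1+\sigma_1\cdots\sigma_K)/2$.

\medskip\noindent
{\bf Example 2.} ($K$-spin spin glass, $K$ even) $\ \theta=-(1-J\sigma_1\cdots\sigma_K)/2$, with $J$ uniform on $\{-1,+1\}$.

\medskip\noindent
{\bf Example 3.} ($K$-sat) $\ \theta=-\prod_{j\leq K}(1+J_j\sigma_j)/2$, with $J$ uniform on $\{-1,+1\}^K$.

\medskip\noindent
{\bf Example 4.} (Independent sets) $\ \theta=-\prod_{j\leq K}(1+\sigma_j)/2$.

\medskip
An \emph{instance} $G$ with connectivity $\lambda>0$ consists of Poiss$(\lambda N)$ independent clauses with independent uniform indices, and of i.i.d.\ bounded external fields $(h_i)_{i\leq N}$, which may be zero. Its Hamiltonian is
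\begin{equation}\label{Ham}
H(\sigma)=\sum_{e\in G}\theta_e(\sigma)+\sum_{i\leq N}h_i\sigma_i .
\end{equation}
When $K=2$, maximizing $H$ is the maximum cut problem in Example 1 with $h_i=0$, and the maximum weight independent set problem in Example 4 with $0<h_i<1/2$. We write
$$
\cM(\eta)=\bigl\{\sigma\,:\,H(\sigma)\geq \max H-\eta N\bigr\}
$$
for the set of near maximizers.

Given $t\in(0,1)$, let $G^1$ and $G^2$ be two instances that share the fields and Poiss$(t\lambda N)$ clauses, and each have Poiss$((1-t)\lambda N)$ further independent clauses. Superscripts will indicate the instance to which an object belongs. We use the scalar product $(x,y)=N^{-1}\sum_i x_iy_i$, so that the overlap is $R_{1,2}=(\sigma^1,\sigma^2)$.

Chen and Panchenko \cite{CP} showed in Examples 1--3, without a field and with balanced configurations in Example 1, that near maximizers of $H^1$ and $H^2$ satisfy $|R_{1,2}|\leq\eps$ once $\lambda$ is large enough in terms of $\eps$ and $t$. They compare the diluted model to a fully connected one, and the error in this comparison vanishes only as $\lambda\to\infty$. Our main results hold for each fixed $\lambda$. At zero temperature we will assume that
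\begin{equation}\label{dens}
\mbox{$h_1$ has a bounded density $\psi$ that is continuous almost everywhere.}
\end{equation}
For example, $h_1$ can be uniform on an arbitrarily short interval.

\begin{theorem}\label{Thm1}
Consider any of Examples 1--4 and assume \eqref{dens}. For every $\lambda>0$ and $t\in(0,1)$ there is a constant $q_\infty(t)$ with the following property. For every $\eps>0$ there is $\eta>0$ such that, for large $N$, with probability at least $1-e^{-\eta N}$,
$$
|R_{1,2}-q_\infty(t)|\leq\eps\quad\mbox{for all }\ \sigma^1\in\cM^1(\eta),\ \sigma^2\in\cM^2(\eta).
$$
\end{theorem}

Some way of breaking ties is necessary for a statement about all near maximizers. Without a field, a positive proportion of the spins appears in neither Hamiltonian, and the overlaps of exact maximizers already spread over an interval. At positive temperature no condition on the field is needed. Let $\la\,\cdot\,\ra$ be the average over $(\sigma^1,\sigma^2)$ with weights proportional to $\exp\beta(H^1(\sigma^1)+H^2(\sigma^2))$.

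\begin{theorem}\label{Thm2}
Consider any of Examples 1--4. For every $\lambda>0$, $\beta\in(0,\infty)$ and $t\in(0,1)$ there is a constant $q_\beta(t)$ with the following property. For every $\eps>0$ there is $c>0$ such that, for large $N$,
$$
\e\bigl\la \I(|R_{1,2}-q_\beta(t)|>\eps)\bigr\ra\leq e^{-cN}.
$$
In Examples 1 and 2 without a field, $q_\beta(t)=0$.
\end{theorem}

For fully connected models, disorder chaos goes back to Chatterjee \cite{Chatt09}. It was proved with an external field in \cite{Chen13} and for near maximizers in \cite{CHL}; see also \cite{Eldan}. At fixed connectivity, the closest result we know is due to Chen, Kim and Sen \cite{CKS}, who adapted the spectral argument of \cite{Chatt23}. They treat diluted mixed $p$-spin models with symmetric couplings and no field, perturb the couplings on a fixed hypergraph, and bound $\e\la R_{1,2}^2\ra$ by a negative power of $N$, also for uniformly chosen ground states. Their argument uses the sign symmetry to show that the low order Fourier coefficients of spin correlations vanish. This is not available in Examples 1, 3 and 4 or with a field, and a second moment bound does not control all near maximizers. On the other hand, we only resample whole clauses. The resampling of signs alone, which is considered in \cite{CP,CKS}, is not treated here.

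Both theorems come from a statement that has nothing to do with the form of $H$. View the variables as vertices, adjacent when they occur in a common clause, and let $U_r(i)$ be the set of vertices within distance $r$ of $i$. The \emph{type} $T_r(i)$ is the isomorphism class of the following structure rooted at $i$: the vertices of $U_r(i)$ with their fields, and the clauses that meet $U_r(i)$, with every index outside $U_r(i)$ replaced by a blank. Let $\Pi_r=\Pi_r^G$ be the orthogonal projection on $\mathbb{R}^N$ that replaces $x_i$ by the average of $x$ over all vertices of type $T_r(i)$. We call $\Pi_r x$ the \emph{local part} of $x$.

A \emph{rule} assigns to each instance $G$ a probability measure $\mu_G$ on $[-1,1]^N$. It is \emph{symmetric} if it commutes with permutations of $[N]$. All Gibbs measures are symmetric rules, and so are the uniform measures on ground states, on minimum bisections, and on satisfying assignments when these exist.

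\begin{theorem}\label{Thm3}
For every $K\geq2$, $\lambda>0$ and $\eps,t\in(0,1)$ there are $r_0$ and $c>0$, depending on nothing else, with the following property. Suppose that $J$ and $h_1$ have arbitrary laws with finite support, and that $N$ is large enough in terms of these laws and $K,\lambda,\eps,t$. Let $\mu^1,\mu^2$ be symmetric rules and, given the instances, sample $\sigma^1$ from $\mu^1_{G^1}$ and $\sigma^2$ from $\mu^2_{G^2}$ independently. Then, for every $r\geq r_0$,
$$
\p\Bigl(\bigl|(\sigma^1,\sigma^2)-(\Pi_r^{1}\sigma^1,\Pi_r^{2}\sigma^2)\bigr|>\eps\Bigr)\leq e^{-cN}.
$$
\end{theorem}

Thus every diluted model is chaotic once the local parts are subtracted. It will matter that $c$ does not depend on the number of values of the field. This lets us discretize the field so finely that $e^{-cN}$ beats the number of pairs of near maximizers.

It remains to identify the local parts, and only here do we use the form of $\theta$. Let $\bT$ be the Galton-Watson tree that is the local limit of $G$. Each of its vertices carries an independent field and has Poiss$(K\lambda)$ clauses below it. Each such clause has an independent sign, contains the parent in a uniformly random position, and contains $K-1$ new vertices. Let $\bT_r$ be the type of the root. A type is \emph{$\Delta$-bounded} if it is a tree and each of its vertices lies in at most $\Delta$ clauses. An \emph{$(r,\Delta)$-test function} is a measurable function $\varphi$ of a type of radius $r$, with values in $[-1,1]$, that vanishes unless the type is $\Delta$-bounded. Set
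$$
X_\varphi(\sigma)=\frac1N\sum_{i\leq N}\sigma_i\varphi(T_r(i)).
$$

\begin{theorem}\label{Thm4}
Consider any of Examples 1--4. Let $\beta\in(0,\infty]$, and assume \eqref{dens} if $\beta=\infty$. There is a measurable function $m_\beta(\bT)\in[-1,1]$ such that, for all $r,\Delta$ and $x>0$, there is $c>0$ with the following property. For every $(r,\Delta)$-test function $\varphi$ and all $N$ large enough in terms of $\varphi$, with probability at least $1-e^{-cN}$ the set
$$
\bigl\{\sigma\,:\,X_\varphi(\sigma)>\e\, m_\beta(\bT)\varphi(\bT_r)+x\bigr\}
$$
has Gibbs measure at most $e^{-cN}$ if $\beta<\infty$, and is disjoint from $\cM(c)$ if $\beta=\infty$.
\end{theorem}

If $(\bT^1,\bT^2)$ denotes the joint local limit of $(G^1,G^2)$ at a common root, the constants in Theorems \ref{Thm1} and \ref{Thm2} are
\begin{equation}\label{qt}
q_\beta(t)=\e\, m_\beta(\bT^1)m_\beta(\bT^2).
\end{equation}
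Approximating $m_\beta$ in $L^2$ by a function of $\bT_r$ shows that $q_\beta(t)\to\e\, m_\beta(\bT)^2$ as $t\uparrow1$. The number $q_*=\e\, m_\infty(\bT)^2$ has the following meaning for a single instance.

\begin{corollary}\label{Cor1}
Assume \eqref{dens} and let $\eps>0$.
\begin{enumerate}
\item[(a)] For every $\eta>0$ there is $c>0$ such that, with probability tending to one, $\cM(\eta)$ contains a list of at least $e^{cN}$ configurations with all pairwise overlaps within $\eps$ of $q_*$.
\item[(b)] If $q_*=1$, there are $\eta>0$ and a test function $\varphi$ such that, with probability tending to one, every $\sigma\in\cM(\eta)$ satisfies $\sigma_i=\operatorname{sgn}\varphi(T_r(i))$ for all but $\eps N$ indices.
\end{enumerate}
In Examples 1 and 2 without a field, (a) holds for every $\lambda$ with $0$ in place of $q_*$.
\end{corollary}

Under \eqref{dens} there are therefore only two possibilities. If $q_*<1$, the landscape has exponentially many well separated near maximizers. If $q_*=1$, the maximizer is asymptotically essentially unique in the sense of Aldous \cite{Aldous}, and a local algorithm approximates it. The first case occurs whenever local algorithms are suboptimal, as in \cite{CGPR}.

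In Section \ref{Sec2} we deduce the main results from Theorems \ref{Thm3} and \ref{Thm4}. Theorem \ref{Thm3} is proved in Section \ref{Sec3}. As in \cite{Chatt09}, we study a moment of the overlap as a function of $t$, but we take its order $k$ proportional to $N$. If this moment is not very small, we obtain a function of an instance with $k$ marked vertices whose Dirichlet energy per marked vertex is bounded. Such a function is insensitive to rewiring at some bounded distance from a marked vertex, and then symmetry forces it to depend on that vertex essentially only through its type. Theorem \ref{Thm4} is proved in Section \ref{Sec4} by exploiting the remainder in the interpolation of \cite{GT,FL,PT,BGT}. We do not use the recently established M\'ezard-Parisi formula \cite{PMP,OAI}.

\section{Proof of Theorems \ref{Thm1} and \ref{Thm2}}\label{Sec2}

\subsection{Preliminaries}

We use two standard identities for a Poisson process $\Gamma$ with finite intensity $\Lambda$; see \cite{LP}. The Mecke formula states that $\e\sum_{e\in\Gamma}f(\Gamma,e)=\int\e f(\Gamma+e,e)\Lambda(de)$. The derivative of $\e f(\Gamma)$ when $\Lambda$ moves in the direction $\Lambda'$ is $\int\e(f(\Gamma+e)-f(\Gamma))\Lambda'(de)$. We also need four elementary facts.

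\smallskip\noindent
(F1) The type $T_r(1)$ converges to $\bT_r$ in total variation, uniformly over connectivities in $(0,\lambda]$. The same holds jointly for $G^1$ and $G^2$.

\smallskip\noindent
(F2) There is $C=C(K,r,\Delta)$ such that, for $j\leq r$, a given vertex or clause meets $U_j(i)$ for at most $C$ vertices $i$ whose type $T_j(i)$ is $\Delta$-bounded. Indeed, every such $i$ is reached by a path of length at most $r$ through vertices of degree at most $\Delta$. In particular, adding a clause or changing a field changes at most $C$ of the values $\varphi(T_j(i))$ of a test function.

\smallskip\noindent
(F3) If $f(G)$ changes by at most $L$ when a clause is added or a field is changed, then $\p(|f-\e f|>xN)\leq e^{-cN}$ for large $N$, with $c=c(L,\lambda,x)>0$. This follows from the bounded differences inequality \cite{BLM} after conditioning on the number of clauses. The same holds for functions of $(G^1,G^2)$.

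\smallskip\noindent
(F4) Suppose that the fields take finitely many values, and let $j\leq r$. Let $\cT$ be the finite set of $\Delta$-bounded types $T$ with $p_T:=\p(\bT_j=T)>0$, and let $n_T$ be the number of vertices with $T_j(i)=T$. Then, for large $N$,
\begin{equation}\label{types}
\p\Bigl(\sum_{T\in\cT}\Bigl|\frac{n_T}{N}-p_T\Bigr|>x\Bigr)\leq e^{-cN},\qquad c=c(K,\lambda,r,\Delta,x)>0.
\end{equation}
To see this, write the sum as a maximum over $2^{|\cT|}$ choices of signs and apply (F1)--(F3) to each choice. The size of $\cT$ affects only how large $N$ has to be.

\medskip
Condition \eqref{dens} limits the number of near maximizers. The argument is in the spirit of the isolation lemmas of combinatorial optimization, such as those in \cite{BV}.

\begin{lemma}\label{lem1}
Under \eqref{dens}, $\e|\cM(\eta)|\leq e^{\alpha(\eta)N}$, where $\alpha(\eta)\to0$ as $\eta\downarrow0$.
\end{lemma}

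\noindent\textbf{Proof.} Fix the clauses, let $\gamma=\sqrt\eta<1$, and let $A_\sigma\subseteq\mathbb{R}^N$ be the set of fields for which $\sigma\in\cM(\eta)$. Suppose that $h'=h+\gamma\sigma$ with $h\in A_\sigma$, and let $\sigma'$ be a maximizer for the field $h'$. If $d$ is the Hamming distance between $\sigma$ and $\sigma'$, then
$$
0\leq H_{h'}(\sigma')-H_{h'}(\sigma)\leq \eta N-2\gamma d,
$$
so $d\leq\gamma N/2$. Each $h'$ therefore lies in at most $B=\sum_{d\leq\gamma N/2}\binom Nd$ of the sets $A_\sigma+\gamma\sigma$. With $\psi_\gamma(x)=\sup_{|y|<2\gamma}\psi(x+y)$, we get
$$
\sum_\sigma\p(h\in A_\sigma)\leq\sum_\sigma\int_{A_\sigma+\gamma\sigma}\prod_{i\leq N}\psi_\gamma(h_i')\,dh'\leq B\Bigl(\int\psi_\gamma\Bigr)^N.
$$
As $\gamma\downarrow0$, $N^{-1}\log B\to0$ uniformly in $N$, and $\int\psi_\gamma\to1$ by dominated convergence. \qed

\subsection{Overlap of the local parts}

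Let $\eps\in(0,1)$ and $x=\eps/12$, and take $r_0$ and $c_0$ from Theorem \ref{Thm3} with $x$ in place of $\eps$. Write $m=m_\beta$, and let $q$ be given by \eqref{qt}. For $\xi\in\{2^{-n}:n\geq1\}$, a hat will mean that all fields have been rounded down to multiples of $\xi$. In particular, $|H-\hat H|\leq\xi N$.

Let $\hat m(T)=\e(m(\bT)\,|\,\hat\bT_r=T)$ for $\Delta$-bounded $T$, and $\hat m(T)=0$ otherwise. By martingale convergence, we can fix $r\geq r_0$ and $\Delta$ such that, for all small $\xi$,
\begin{equation}\label{approx}
\e|m(\bT)-\hat m(\hat\bT_r)|\leq x,\qquad \p(\bT_r\mbox{ is not $\Delta$-bounded})\leq x .
\end{equation}
Let $\cT$, $p_T$ and $n_T$ refer to rounded types of radius $r$. Call a configuration $\sigma$ \emph{typical} if
$$
\sum_{T\in\cT}\Bigl|\frac1N\sum_{i:\,\hat T_r(i)=T}\sigma_i-p_T\hat m(T)\Bigr|\leq x .
$$
The left side is the maximum of $X_\varphi(\sigma)-\e\, m(\bT)\varphi(\bT_r)$ over $2^{|\cT|}$ test functions. Set $v^\ell_i=\hat m(\hat T^\ell_r(i))$ for $\ell=1,2$. By Theorem \ref{Thm4}, (F1)--(F4) and \eqref{approx}, there is $c_1>0$, \emph{not depending on $\xi$}, such that for large $N$ the following event $\Omega$ has probability at least $1-e^{-c_1N}$:
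\begin{itemize}
\item in each instance, the configurations that are not typical have Gibbs measure at most $e^{-c_1N}$ if $\beta<\infty$, and lie outside $\cM(c_1)$ if $\beta=\infty$;
\item in each instance $\sum_{T\in\cT}|n_T/N-p_T|\leq x$, and $|(v^1,v^2)-q|\leq3x$.
\end{itemize}
On $\Omega$, a typical $\sigma^\ell$ satisfies $N^{-1}\sum_i|(\hat\Pi^\ell_r\sigma^\ell)_i-v_i^\ell|\leq4x$. Indeed, the vertices with types in $\cT$ contribute at most $2x$, and there are at most $2xN$ other vertices. For a typical pair, the overlap of the local parts is thus within $11x$ of $q$. Consequently, on $\Omega$, every typical pair with $|R_{1,2}-q|>\eps$ belongs to
$$
\cB=\bigl\{(\sigma^1,\sigma^2)\,:\,|R_{1,2}-(\hat\Pi_r^1\sigma^1,\hat\Pi_r^2\sigma^2)|>x\bigr\}.
$$
By Theorem \ref{Thm3}, for any symmetric rule $\mu$ on rounded instances and large $N$,
\begin{equation}\label{Bsmall}
\e\,\mu_{\hat G^1}\otimes\mu_{\hat G^2}(\cB)\leq e^{-c_0N}.
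\end{equation}

\medskip\noindent
\textbf{Proof of Theorem \ref{Thm1}.} Let $\mu$ be the uniform measure on $\hat\cM(3\xi)$, and note that
$$
\cM(\xi)\subseteq\hat\cM(3\xi)\subseteq\cM(5\xi).
$$
Choose $\xi\leq c_1$ so small that $\alpha(5\xi)\leq c_0/8$. By Lemma \ref{lem1}, both sets $\hat\cM^\ell(3\xi)$ have at most $e^{c_0N/4}$ elements, except with probability $2e^{-c_0N/8}$. If they do, and $\cB$ contains a pair from $\cM^1(\xi)\times\cM^2(\xi)$, then $\mu_{\hat G^1}\otimes\mu_{\hat G^2}(\cB)\geq e^{-c_0N/2}$. By \eqref{Bsmall}, this has probability at most $e^{-c_0N/2}$. On $\Omega$, all pairs in $\cM^1(\xi)\times\cM^2(\xi)$ are typical. The theorem follows for any $\eta<\min(\xi,c_0/8)$. \qed

\medskip\noindent
\textbf{Proof of Theorem \ref{Thm2}.} Let $\mu$ be the Gibbs measure of $\hat H$, and take $\xi\leq c_0/(8\beta)$. The Gibbs measure of $H$ is at most $e^{2\beta\xi N}\mu_{\hat G}$, so \eqref{Bsmall} gives
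$$
\e\bigl\la\I(|R_{1,2}-q|>\eps)\bigr\ra\leq3e^{-c_1N}+e^{-c_0N/2}.
$$
In Examples 1 and 2 without a field, $H(-\sigma)=H(\sigma)$. The law of $R_{1,2}$ is then symmetric, which forces $q=0$. \qed

\medskip\noindent
\textbf{Proof of Corollary \ref{Cor1}.} For (a) we follow the usual route from chaos to multiple valleys \cite{Chatt09,CP}. Given $G$, construct $\lceil e^{cN}\rceil$ conditionally independent instances, each by keeping every clause with probability $t$ and adding Poiss$((1-t)\lambda N)$ new ones. Any two of them are distributed as $(G^1,G^2)$ with parameter $t^2$. Choose $t$ so that $|q_\infty(t^2)-q_*|\leq\eps/2$ and $6(1-t)\lambda\leq\eta/2$, and then choose $c$ small. With high probability, each instance differs from $G$ in at most $3(1-t)\lambda N$ clauses, so its maximizer lies in $\cM(\eta)$. The overlaps are controlled by Theorem \ref{Thm1} and a union bound.

Without a field, use Theorem \ref{Thm2} and Gibbs samples at $\beta=(2\log4)/\eta$ in place of maximizers. Such a sample is within $\eta N/2$ of the maximum of its own Hamiltonian except with probability $2^{-N}$.

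For (b), note that $|m_\infty|=1$ almost surely, so there is a test function with $\e\, m_\infty\varphi\geq1-\eps/2$. Theorem \ref{Thm4} applied to $-\varphi$ shows that $X_\varphi\geq1-\eps$ on $\cM(\eta)$ for small $\eta$. \qed

\begin{remark}
Neither Theorem \ref{Thm3} nor Lemma \ref{lem1} uses the form of $\theta$. Hence, under \eqref{dens} and for an arbitrary clause function, with probability exponentially close to one no pair of near maximizers lies in $\cB$. This includes ferromagnets, where the local part need not be unique.
\end{remark}

\section{Proof of Theorem \ref{Thm3}}\label{Sec3}

In this section the signs and fields take finitely many values. Their laws may affect how large $N$ must be and the terms $o(1)$, but none of the constants. The theorem reduces to the following moment bound.

\begin{proposition}\label{prop1}
For every $K,\lambda$ and $\eps,t\in(0,1)$ there are $r$ and $\delta>0$ such that the following holds for large $N$ and $k=2\lfloor\delta N/2\rfloor$. Consider a symmetric rule whose sample $u$ always satisfies $\Pi_ru=0$. If $u^1$ and $u^2$ are conditionally independent samples for $G^1$ and $G^2$, then $\e(u^1,u^2)^k\leq\eps^k$.
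\end{proposition}

To deduce Theorem \ref{Thm3}, apply this with $(\eps/8)^2$ in place of $\eps$, and call the resulting radius $r_0$. For $r\geq r_0$, the vector $w^\ell=(\sigma^\ell-\Pi^\ell_r\sigma^\ell)/2$ comes from a symmetric rule and satisfies $\Pi^\ell_{r_0}w^\ell=0$. Moreover,
$$
(\sigma^1,\sigma^2)-(\Pi_r^1\sigma^1,\Pi_r^2\sigma^2)=2(w^1,\sigma^2)+2(\Pi^1_r\sigma^1,w^2).
$$
The two systems are independent given their common part $G^0$. By the Cauchy-Schwarz inequality in the $k$-th tensor power,
$$
\e(w^1,\sigma^2)^k=\e\Bigl(\e\bigl[(w^1)^{\otimes k}|G^0\bigr],\e\bigl[(\sigma^2)^{\otimes k}|G^0\bigr]\Bigr)\leq\Bigl(\e\bigl\|\e[(w^1)^{\otimes k}|G^0]\bigr\|^2\Bigr)^{1/2}\leq\Bigl(\frac\eps8\Bigr)^k,
$$
because the last expectation is exactly the moment in Proposition \ref{prop1}. The term $(\Pi^1_r\sigma^1,w^2)$ is bounded in the same way. By Markov's inequality, the probability in Theorem \ref{Thm3} is at most $2\cdot2^{-k}$.

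We turn to the proof of Proposition \ref{prop1}. Define $M$, $r$ and $\rho$ by
\begin{equation}\label{const}
M=\frac{\log(1/\eps)}{\log(1/t)},\qquad r=\lceil1200M\rceil,\qquad 2(8\rho)^{1/400}=\frac\eps2 .
\end{equation}
Choose $\Delta$ so that $\bT_r$ is $\Delta$-bounded with probability at least $1-\rho$. This remains true for smaller radius and connectivity. Let $C$ be as in (F2). The constant $\delta$ is chosen last. In particular, we may assume that $\eps^{-k}e^{-cN}\to0$ for each of the constants $c$ below, since none of them depends on $\delta$. We suppose that $\e(u^1,u^2)^k>\eps^k$ and derive a contradiction.

\subsection{A function with small Dirichlet energy}

Let $I=(i_1,\ldots,i_k)$ be independent uniform vertices, which we call \emph{roots}. For $s\in[t,1]$, let $\Gamma$ be an instance with connectivity $s\lambda$. Obtain $G$ by adding Poiss$((1-s)\lambda N)$ clauses to $\Gamma$, sample $u$ for $G$, and set
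$$
\Theta_s(\Gamma,I)=\e(u_{i_1}\cdots u_{i_k}\,|\,\Gamma,I),\qquad A(s)=\e\,\Theta_s(\Gamma,I)^2 .
$$
If $G^1,G^2$ are coupled with parameter $s$, then
$$
A(s)=\e(u^1,u^2)^k=\e\,\Theta_1(G^1,I)\Theta_1(G^2,I).
$$
Differentiating the intensities of the common clauses and of the two families of private clauses gives, for an independent random clause $e$,
$$
A'(s)=\lambda N\,\e\prod_{\ell=1,2}\bigl(\Theta_1(G^\ell+e,I)-\Theta_1(G^\ell,I)\bigr)=\lambda N\,\e\bigl(\Theta_s(\Gamma+e,I)-\Theta_s(\Gamma,I)\bigr)^2 .
$$
Write $\nabla_ef(\Gamma)=f(\Gamma)-f(\Gamma-e)$ for $e\in\Gamma$. By the Mecke formula, $sA'(s)=\e\sum_{e\in\Gamma}(\nabla_e\Theta_s)^2$. In particular, $A$ is nondecreasing.

Since $A(t)>\eps^k$ and $A(1)\leq1$, the mean value theorem in the variable $\log s$ provides $s\in(t,1)$ with $sA'(s)\leq MkA(s)$. Fix this $s$ and let $\Psi=\Theta_s/\sqrt{A(s)}$. Then
\begin{equation}\label{Psi}
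\e\Psi^2=1,\qquad \Psi^2\leq\eps^{-k},\qquad \e\sum_{e\in\Gamma}(\nabla_e\Psi)^2\leq Mk .
\end{equation}
The function $\Psi$ does not depend on the order of the roots. Since the rule is symmetric, we also have $\Psi(\tau\Gamma,\tau I)=\Psi(\Gamma,I)$ for every permutation $\tau$ of $[N]$.

From now on, distances and types refer to $\Gamma$. Let $\partial_j(i)$ be the set of clauses that meet $U_j(i)$ but not $U_{j-1}(i)$. Call a root \emph{isolated} if its distance to every other root exceeds $2r+1$. The sets $\partial_j(i_a)$, for $1\leq j\leq r$ and isolated $i_a$, are pairwise disjoint. By \eqref{Psi} and the symmetry between the roots, there is $j\in\{1,\ldots,r\}$ such that
\begin{equation}\label{level}
\e\,\I(i_1\mbox{ is isolated})\sum_{e\in\partial_j(i_1)}(\nabla_e\Psi)^2\leq\frac Mr .
\end{equation}
Fix this $j$. The type of $i$ will now mean $T_j(i)$, and $\cT,p_T,n_T$ are as in (F4) for the connectivity $s\lambda$. Note that $\min_{T\in\cT}p_T$ is bounded away from zero uniformly in $N$, because $s\in[t,1]$.

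\subsection{The local part of $\Psi$ is small}

Let $\Pi'$ be the orthogonal projection of $\mathbb{R}^N$ onto the vectors that depend only on the type in $\Gamma$ and vanish on types outside $\cT$. We let it act on $\Psi$ through the variable $i_1$.

\begin{lemma}\label{lem2}
For large $N$, $\e(\Pi'\Psi)^2\leq1/50$.
\end{lemma}

\noindent\textbf{Proof.} Since $|u_i|\leq1$,
$$
\|\Pi'u\|^2\leq\frac1N\sum_{i\leq N}|(\Pi'u)_i|=\max_\varphi\frac1N\sum_{i\leq N}u_i\varphi(T_j(i)),
$$
where $\varphi$ ranges over the functions equal to $\pm1$ on $\cT$ and to zero elsewhere. Condition on $G$ and $u$. Then $\Gamma$ is obtained by keeping each clause of $G$ independently with probability $s$. The conditional mean of $\varphi(T_j(i))$ is a function of the type of radius $r$ of $i$ in $G$. Since $\Pi_r^Gu=0$, each sum in the maximum has conditional mean zero. By (F2), one clause changes it by at most $2C/N$. Applying the bounded differences inequality when $G$ has at most $2\lambda N$ clauses, we get $\p(\|\Pi'u\|^2>\eps/100)\leq e^{-cN}$ for large $N$.

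Now let $u^1,u^2$ be independent copies of $u$ given $\Gamma$. Then
$$
A(s)\,\e(\Pi'\Psi)^2=\e(\Pi'u^1,\Pi'u^2)(u^1,u^2)^{k-1}\leq\frac{\eps}{100}\e|(u^1,u^2)|^{k-1}+2e^{-cN}.
$$
Since $k$ is even and $A(s)>\eps^k$, the last expectation is at most $A(s)^{1-1/k}\leq A(s)/\eps$. Dividing by $A(s)$ gives the claim. \qed

\subsection{Good roots}

For $a\leq k$ and $T\in\cT$, let $V_T^a$ be the set of vertices of type $T$ at distance more than $2r+1$ from all $i_b$ with $b\neq a$. Let $k_T^a$ be the number of $b\neq a$ for which $i_b$ has type $T$. Call $T$ \emph{admissible} for $a$ if
\begin{equation}\label{adm}
|V_T^a|\geq\frac{p_TN}2,\qquad n_T\leq2p_TN,\qquad k_T^a\leq\frac{p_Tk}\rho .
\end{equation}
This does not depend on $i_a$. The root $i_a$ is \emph{good} if it lies in $V_T^a$ for some $T$ admissible for $a$, and \emph{bad} otherwise.

\begin{lemma}\label{lem3}
For large $N$, $\e\,\Psi^2\I(i_1\mbox{ is bad})\leq1/50$.
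\end{lemma}

\noindent\textbf{Proof.} The number of clauses meeting a given set of at most $\rho'N$ vertices is dominated by Poiss$(K\lambda\rho'N)$. A union bound over such sets shows that for every $x>0$ there is $\rho'>0$ such that, with probability exponentially close to one, each of them meets at most $xN$ clauses. We iterate this $2r+1$ times and use \eqref{types}. For small $\delta$, we find that outside an event of probability $e^{-cN}$ the instance $\Gamma$ has two properties: $\sum_T|n_T/N-p_T|\leq\rho$, and at most $\rho N$ vertices lie within distance $2r+1$ of any set of $k$ vertices. Fix such a $\Gamma$.

Let $\cS\subseteq\cT$ be the set of types that fail to be admissible for at least one $a$. If $V_T^*$ is the set of vertices of type $T$ at distance more than $2r+1$ from all roots, then $V_T^*\subseteq V_T^a$ and $\sum_T\bigl||V_T^*|/N-p_T\bigr|\leq2\rho$. So the types that violate the first condition in \eqref{adm} for some $a$ have total probability at most $4\rho$. The second and third conditions contribute at most $\rho$ each. Hence $\sum_{T\in\cS}p_T\leq6\rho$. For any set $\cS$ with this property, at most $8\rho N$ vertices have a type outside $\cT\setminus\cS$.

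A bad root either has a type outside $\cT\setminus\cS$ or is not isolated. By a union bound over the possible sets $\cS$, the probability that at least $k/200$ roots are of the first kind is at most $2^{|\cT|}2^k(8\rho)^{k/200}$. If at least $k/200$ roots are not isolated, then at least $k/400$ roots are within distance $2r+1$ of an earlier root, or at least $k/400$ are that close to a later one. Revealing the roots in the corresponding order bounds the probability of each alternative by $2^k\rho^{k/400}$. By \eqref{const}, more than $k/100$ roots are bad with probability at most $(2^{|\cT|}+2)(\eps/2)^k$.

By symmetry, the indicator in the statement can be replaced by the proportion of bad roots. Therefore \eqref{Psi} gives
$$
\e\,\Psi^2\I(i_1\mbox{ is bad})\leq\frac1{100}+\eps^{-k}\Bigl(e^{-cN}+(2^{|\cT|}+2)(\eps/2)^k\Bigr)=\frac1{100}+o(1). \eqno\qed
$$

\subsection{Exchanging two neighborhoods}

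Write $V_T=V_T^1$, $k_T=k_T^1$ and $\Psi_i=\Psi(\Gamma,i,i_2,\ldots,i_k)$. Admissible will now mean admissible for $a=1$. Define
$$
\Phi(\Gamma,I)=\frac1{|V_T|}\sum_{i\in V_T}\Psi_i\quad\mbox{if $i_1$ has an admissible type $T$},
$$
and $\Phi=0$ otherwise. The next lemma is the only place where the symmetry of the rule is used.

\begin{lemma}\label{lem4}
For small $\delta$ and large $N$, $\e(\Psi-\Phi)^2\I(i_1\mbox{ is good})\leq3/100$.
\end{lemma}

\noindent\textbf{Proof.} Averaging over $i_1$, we can write the left side as
\begin{equation}\label{pairs}
\e\sum_{T\ \mathrm{adm.}}\frac1{2N|V_T|}\sum_{i,i'\in V_T}(\Psi_i-\Psi_{i'})^2\leq\e\sum_{T\ \mathrm{adm.}}\frac1{p_TN^2}\sum_{i,i'\in V_T}(\Psi_i-\Psi_{i'})^2 .
\end{equation}
By (F2), each $i\in V_T$ is within distance $2j+1$ of a bounded number of $i'\in V_T$. Since $\e\Psi^2=1$, such pairs contribute $o(1)$.

To treat the other pairs, fix $T$, $i$, $i'$, the fields and the roots $i_2,\ldots,i_k$. Let $\cA$ be the event that $i,i'\in V_T$, the distance between $i$ and $i'$ exceeds $2j+1$, and $k_T\leq p_Tk/\rho$. On $\cA$, the sets $U=U_j(i)$ and $U'=U_j(i')$ are disjoint, contain none of $i_2,\ldots,i_k$, and no clause meets both. Each clause in $\partial_j(i)\cup\partial_j(i')$ has exactly $K-1$ indices outside $U\cup U'$. Regard $\Gamma$ as a list of clauses, and let $\Gamma^\circ$ be the list with these indices erased.

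Let $W$ be the set of vertices outside $U\cup U'$ whose distance from $\{i_2,\ldots,i_k\}$ exceeds $2r-j$ after all clauses meeting $U\cup U'$ are deleted. This set is determined by $\Gamma^\circ$. Fill the erased places with arbitrary vertices outside $U\cup U'$. The sets $U,U'$ and the types of $i,i'$ are unchanged, and the distance between $i$ and $i'$ still exceeds $2j+1$. A path from one of $i_2,\ldots,i_k$ to $\{i,i'\}$ must pass through a filled index, which is at distance $j+1$ from $\{i,i'\}$. Thus $i,i'\in V_T$ if and only if all filled indices lie in $W$. In that case the types of $i_2,\ldots,i_k$ involve no clause meeting $U\cup U'$, so $k_T$ is unchanged too. It follows that, conditionally on $\cA$ and $\Gamma^\circ$, the erased indices are independent and uniform on $W$.

An isomorphism between the neighborhoods of $i$ and $i'$ gives an involution $\tau$ of $[N]$ that exchanges $U$ with $U'$, maps $i$ to $i'$, preserves the fields and fixes all other vertices. It also matches the vector $Y$ of erased indices in $\partial_j(i)$ with the vector $Y'$ of those in $\partial_j(i')$. Up to the order of the clauses, applying $\tau$ to $\Gamma$ has the same effect as exchanging $Y$ and $Y'$. So if we write $\Psi_i=g(Y,Y')$, then $\Psi_{i'}=g(Y',Y)$. In particular, $\Psi_i$ and $\Psi_{i'}$ have the same conditional law. The value of $\Psi_i$ at $\Gamma-e$ does not depend on the erased indices of $e$, so the Efron-Stein inequality \cite{BLM} gives, conditionally on $\cA$ and $\Gamma^\circ$,
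\begin{equation}\label{ES}
\e(\Psi_i-\Psi_{i'})^2\leq4\operatorname{Var}(\Psi_i)\leq4\,\e\sum_{e\in\partial_j(i)\cup\partial_j(i')}(\nabla_e\Psi_i)^2 .
\end{equation}

Let $\cA'\subseteq\cA$ be the event that at least one filling of $\Gamma^\circ$ from $W$ has $n_T\leq2p_TN$. Given $\cA$, it is determined by $\Gamma^\circ$, and it occurs if $T$ is admissible. By (F2), the values of $n_T$ for different fillings differ by a bounded amount, so $n_T\leq3p_TN$ on $\cA'$ for large $N$. Integrating \eqref{ES} over $\cA'$, we bound \eqref{pairs} by $4(\mathrm{I}+\mathrm{II})+o(1)$, where
$$
\mathrm{I}=\sum_{T,i,i'}\frac{1}{p_TN^2}\,\e\,\I(\cA')\!\!\sum_{e\in\partial_j(i)}\!\!(\nabla_e\Psi_i)^2,\qquad
\mathrm{II}=\sum_{T,i,i'}\frac{1}{p_TN^2}\,\e\,\I(\cA')\!\!\sum_{e\in\partial_j(i')}\!\!(\nabla_e\Psi_i)^2 .
$$
In the first term there are at most $3p_TN$ choices of $i'$, and $i_1=i$ is isolated. By \eqref{level}, this term is at most $3M/r$.

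For the second term, let $\nu_T(e)$ be the number of vertices $i'$ of type $T$ with $e\in\partial_j(i')$. By (F2), $\sum_T\nu_T(e)\leq C$. We have
$$
\mathrm{II}\leq\sum_{T\in\cT}\frac1{p_TN}\,\e\,\I\Bigl(T_j(i_1)=T,\ k_T^1\leq\frac{p_Tk}\rho\Bigr)\sum_{e\in\Gamma}\nu_T(e)(\nabla_e\Psi)^2 .
$$
The inner sum is symmetric in the roots, so we can average the indicator over the choice of the distinguished root. This average is at most $p_T/\rho+1/k\leq2p_T/\rho$ for large $N$. The factors $p_T$ cancel, and \eqref{Psi} gives $\mathrm{II}\leq2CM\delta/\rho$. Altogether, \eqref{pairs} is at most
$$
\frac{12M}r+\frac{8CM\delta}\rho+o(1),
$$
which is at most $3/100$ by \eqref{const} if $\delta\leq\rho/(800CM)$. \qed

\medskip\noindent
\textbf{Proof of Proposition \ref{prop1}.} Let $\chi=\I(i_1\mbox{ is good})$. Since $\Phi$ is the mean of $\Psi$ over each admissible $V_T$, Lemmas \ref{lem3} and \ref{lem4} give
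$$
\e\Psi\Phi\chi=\e\Phi^2\chi=\e\Psi^2\chi-\e(\Psi-\Phi)^2\chi\in[0.95,1].
$$
Admissible types satisfy $n_T\leq4|V_T|$, so $\e\Phi^2\leq4\e\Phi^2\chi\leq4$. Using Lemma \ref{lem3} once more,
$$
\e\Psi\Phi\geq0.95-\frac2{\sqrt{50}}>0.6 .
$$
On the other hand, $\Pi'\Phi=\Phi$, so Lemma \ref{lem2} gives $\e\Psi\Phi=\e(\Pi'\Psi)\Phi\leq2/\sqrt{50}<0.3$. This is the desired contradiction. \qed

\section{Proof of Theorem \ref{Thm4}}\label{Sec4}

The free energy of a Hamiltonian $H$ will mean $F=\beta^{-1}\log\sum_\sigma e^{\beta H(\sigma)}$, or $F=\max H$ if $\beta=\infty$. We now use $\la\,\cdot\,\ra$ for the Gibbs average of a single system and of its replicas. At $\beta=\infty$ it means evaluation at the maximizer, which is almost surely unique under \eqref{dens}.

Fix an $(r,\Delta)$-test function $\varphi$. Let $F_N(a)$ be the free energy of $H+aNX_\varphi$, and let $P_N(a)=N^{-1}\e F_N(a)$. Set $\kappa=\min(\beta,2\sup\psi)$ under \eqref{dens}, and $\kappa=\beta$ otherwise. In this section $L$ denotes constants that depend only on $K,\lambda,r$ and $\Delta$.

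\begin{proposition}\label{prop2}
The limit $P=\lim_NP_N(0)$ exists and, for $0<a\leq1$,
$$
\limsup_{N\to\infty}P_N(a)+\limsup_{N\to\infty}P_N(-a)\leq2P+L(1+\kappa)a^{1+1/(4K)} .
$$
\end{proposition}

This says that the limiting free energy is differentiable at $a=0$, uniformly in $\varphi$. In fully connected models, differentiability is read off from the Parisi formula \cite{Pdiff}. Here we obtain it by mixing systems that are perturbed in opposite directions.

Let us first deduce Theorem \ref{Thm4}. Let $l_N(\varphi)=\e\la X_\varphi\ra=\e\la\sigma_1\ra\varphi(T_r(1))$. By convexity, $P_N(a)\geq P_N(0)+al_N(\varphi)$ for all real $a$. Proposition \ref{prop2} then gives
$$
\limsup_N l_N(\varphi)-\liminf_N l_N(\varphi)\leq L(1+\kappa)a^{1/(4K)}
$$
for all small $a>0$, so $l_N(\varphi)$ has a limit $l(\varphi)$. By (F1), $|l(\varphi)|\leq\e|\varphi(\bT_r)|$ on the linear span of all test functions, which is dense in $L^1$ of the law of $\bT$. Hence $l(\varphi)=\e\, m_\beta(\bT)\varphi(\bT_r)$ for a function $m_\beta$ with values in $[-1,1]$. Using the proposition again,
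$$
\limsup_N P_N(a)\leq P+a\,l(\varphi)+L(1+\kappa)a^{1+1/(4K)} .
$$
Choose $a$ with $L(1+\kappa)a^{1/(4K)}\leq x/4$. By (F2) and (F3), for large $N$,
$$
F_N(a)-F_N(0)\leq aN\bigl(l(\varphi)+x/2\bigr)
$$
with probability at least $1-e^{-cN}$, where $c$ does not depend on $\varphi$. Suppose that this holds. If $\beta<\infty$, then $\la\I(X_\varphi>l(\varphi)+x)\ra\leq e^{-\beta axN/2}$ by Markov's inequality. If $\beta=\infty$, then $X_\varphi\leq l(\varphi)+x$ on $\cM(ax/2)$. This proves Theorem \ref{Thm4}.

It is enough to prove Proposition \ref{prop2} for $\beta<\infty$. Indeed, the free energy is within $\beta^{-1}N\log2$ of the maximum, and $\kappa$ stays bounded as $\beta\to\infty$ under \eqref{dens}.

\subsection{The interpolating system}

Consider finitely many blocks $b$ with sizes $N_b$ and signs $\iota_b=\pm1$. Let
$$
n=\sum_bN_b,\qquad w_b=\frac{N_b}n,\qquad N_*=\min_bN_b .
$$
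Fix $\gamma\in(0,1]$. Below, $o(1)$ tends to zero as $N_*\to\infty$, uniformly in the number of blocks, in $s\in[0,1]$ and in $|a|\leq1$.

Block $b$ consists of a set $V_b$ of Poiss$(N_b)$ vertices with independent fields, and $V=\bigcup_bV_b$. As in \cite{Pspins}, the sizes are random so that a few vertices can be removed without changing the law. Each $K$-tuple in $V$ carries Poiss$(s\lambda n^{1-K})$ \emph{mixed} clauses, and each $K$-tuple in $V_b$ carries Poiss$((1-s)\lambda N_b^{1-K})$ \emph{pure} clauses. To the Hamiltonian \eqref{Ham} of this instance we add the perturbation
\begin{equation}\label{pert}
a\sum_b\iota_b\sum_{i\in V_b}\sigma_i\varphi(T_r(i)).
\end{equation}

We also attach a small number of trees. Given $y\in[0,1]$ and $x\in\{0,\gamma\}$, a \emph{$(y,x)$-tree} is built as follows. Take a copy of $\bT_{r+1}$, whose vertices are new spins that do not belong to $V$, and add $x$ to the field at its root $o$. Give the root a label $b(o)$ with law $(w_b)$. For each clause without blanks, with probability $s$ give its $K-1$ new vertices independent labels with law $(w_b)$, and otherwise give them the label of the parent. The clauses with blanks are those below the vertices $v$ of depth $r+1$. For each of them, fill the blanks with independent uniform elements of $V$ with probability $s+y(1-s)$, and of $V_{b(v)}$ otherwise. A clause is dropped if the set in question is empty, which affects only the terms $o(1)$.

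We attach Poiss$(\omega)$ independent trees, where $\omega=n/N_*$, each with uniformly random $(y,x)$. Their clauses and fields are added to the Hamiltonian, but the types in \eqref{pert} are computed without them. Call the resulting system $S$, and let $f(s,a)=n^{-1}\e F(S)$.

Since $\omega/n\to0$, the trees contribute $o(1)$ to $f$. Adding a vertex with its clauses changes the expected free energy by $O(1)$, so the fluctuations of the sizes $|V_b|$ also contribute $o(1)$. Therefore
\begin{equation}\label{ends}
f(0,a)=\sum_bw_bP_{N_b}(\iota_ba)+o(1),\qquad f(1,0)=P_n(0)+o(1),\qquad|\partial_af|\leq1 .
\end{equation}

The examples enter through the following identity. For each $k\geq1$ there is a random function $g_k:\{-1,+1\}^k\to[-1,1]$ such that
\begin{equation}\label{prod}
\e_J\prod_{\ell\leq k}\bigl(-\theta(\sigma_1^\ell,\ldots,\sigma_K^\ell)\bigr)=\e_g\prod_{j\leq K}g_k(\sigma_j^1,\ldots,\sigma_j^k).
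\end{equation}
In Example 1, $g_k=\prod_{\ell\in A}\sigma^\ell$ for a uniformly random set $A\subseteq\{1,\ldots,k\}$. In Example 2 it is the same, except that $g_k=0$ when $|A|$ is odd. In Examples 3 and 4,
$$
g_k=\e_{J_1}\prod_{\ell\leq k}\frac{1+J_1\sigma^\ell}2\qquad\mbox{and}\qquad g_k=\prod_{\ell\leq k}\frac{1+\sigma^\ell}2
$$
respectively. In all cases, $K$ is even or $g_k\geq0$. Since $\theta\in\{-1,0\}$,
\begin{equation}\label{log}
\frac1\beta\log\la e^{\beta\theta_e}\ra=-\sum_{k\geq1}\pi_k\la-\theta_e\ra^k,\qquad\pi_k=\frac{(1-e^{-\beta})^k}{\beta k},\qquad\sum_{k\geq1}\pi_k=1 .
\end{equation}
The last equality is the reason why our constants do not depend on $\beta$.

Given replicas $\sigma^1,\ldots,\sigma^k$, let $Q_k$ and $Q_{k,b}$ be the averages of $g_k(\sigma_i^1,\ldots,\sigma_i^k)$ over $i\in V$ and $i\in V_b$, with empty averages equal to zero. We measure the disagreement between the blocks by
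$$
d_b(S)=\sum_{k\geq1}\pi_k\,\e_g\bigl\la|Q_{k,b}-Q_k|\bigr\ra,\qquad D(s,a)=\sum_bw_b\,\e\,d_b(S)^K .
$$

\subsection{Two differential inequalities}

\begin{lemma}\label{lem5}
We have $\partial_sf(s,a)\geq D(s,a)/L-L|a|-o(1)$.
\end{lemma}

\noindent\textbf{Proof.} A tree depends on $s$ through one coin toss for each of its clauses. Changing one toss changes $F$ by at most the number of clauses in the tree. This number has a finite second moment, so the trees contribute $O(\omega/n)=o(1)$ to the derivative.

By (F2), adding a clause $e$ on $V$ changes $F$ by $\beta^{-1}\log\la e^{\beta\theta_e}\ra$, up to an error $L|a|$ coming from \eqref{pert}. We differentiate the intensities of the mixed and pure clauses and use \eqref{prod} and \eqref{log}. Since $|V|/n$ and $|V_b|/N_b$ tend to one in $L^K$, we get
$$
\partial_sf\geq\lambda\sum_{k\geq1}\pi_k\,\e\Bigl\la\sum_bw_bQ_{k,b}^K-Q_k^K\Bigr\ra-L|a|-o(1).
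$$
If $K$ is even or $x,y\geq0$, Taylor's formula gives $x^K-y^K-Ky^{K-1}(x-y)\geq|x-y|^K/L$. We apply this with $x=Q_{k,b}$ and $y=Q_k$. The linear terms contribute $o(1)$, because $Q_k=\sum_b(|V_b|/|V|)Q_{k,b}$ and $\e\sum_b\bigl|w_b-|V_b|/|V|\bigr|=o(1)$. Jensen's inequality bounds the remaining terms from below by $D/L$. \qed

\begin{lemma}\label{lem6}
If $\sum_bw_b\iota_b=0$, then
$$
|\partial_af(s,a)|\leq\kappa\gamma+\frac L\gamma\bigl(|a|+D(s,a)^{1/K}\bigr)+o(1).
$$
\end{lemma}

\noindent\textbf{Proof.} By the Mecke formula for the vertices,
$$
\partial_af=\e\,\iota_{b(o)}\varphi(T_r(o))\la\sigma_o\ra,
$$
where the system has one extra vertex $o$, placed in a block $b(o)$ with law $(w_b)$. We estimate this expression in three steps.

\smallskip
\emph{Step 1: passing to a difference of free energies.} Let $F_o(x)$ be the free energy after $x\sigma_o$ is added to the Hamiltonian. By convexity,
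$$
0\leq\frac{F_o(\gamma)-F_o(0)}\gamma-\la\sigma_o\ra\leq\frac{F_o(\gamma)-2F_o(0)+F_o(-\gamma)}\gamma .
$$
The right side is at most $\beta\gamma$, since $F_o''\leq\beta$. Under \eqref{dens} we have another bound. By (F2), at most $C$ terms in \eqref{pert} involve $h_o$. Deleting them changes $F_o(x)$ by at most $C|a|$ and leaves a convex $1$-Lipschitz function of $h_o+x$ that does not otherwise depend on $h_o$. The second difference with step $\gamma$ of such a function has Lebesgue integral at most $2\gamma^2$. In either case, the expectation of the right side is at most $\kappa\gamma+L|a|/\gamma$.

\smallskip
\emph{Step 2: removing the neighborhood of $o$.} Remove the set $U=U_{r+1}(o)$, defined without the attached trees, and all clauses that meet it. We claim that, up to $o(1)$ in total variation, what remains is a copy of $S$ and what was removed is one more $(0,0)$-tree attached to it.

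Indeed, fix the shape of the removed tree and apply the Mecke formula to its vertices and clauses. The remaining vertices and clauses then have their original law. Each clause inside $U$, together with its $K-1$ new vertices, has the same weight as in a $(0,0)$-tree. Each clause leaving $U$ has an extra factor $(|V|/n)^{K-1}$ or $(|V_b|/N_b)^{K-1}$. The conditional probability that no other clause meets $U$, divided by its limit $e^{-K\lambda|U|}$, is one more factor. All these factors tend to one in probability. Finally, the expected number of attached trees that touch a given vertex is $O(1/N_*)$. This proves the claim.

Let $F^{y,x}$ be the free energy of $S$ with one additional $(y,x)$-tree. In the above coupling, the two Hamiltonians differ only in \eqref{pert}, by at most $L|a|$ times the size of the removed tree. The difference quotients are bounded by one, so the event where the coupling fails contributes $o(1)$. Set
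$$
B_x(y)=\e\,\iota_{b(o)}\varphi(\bT_r)\bigl(F^{y,x}-F(S)\bigr),
$$
where $o$ and $\bT_r$ refer to the additional tree before its root field is shifted. Together with Step 1, we have shown that
\begin{equation}\label{Bs}
\Bigl|\partial_af-\frac{B_\gamma(0)-B_0(0)}\gamma\Bigr|\leq\kappa\gamma+\frac{L|a|}\gamma+o(1).
\end{equation}

\smallskip
\emph{Step 3: forgetting the labels.} When $y=1$, the labels of the additional tree play no role in the Hamiltonian. The sign $\iota_{b(o)}$ is independent of the unlabeled tree and has mean zero, so $B_x(1)=0$.

To differentiate in $y$, condition on everything except the clauses below the vertices $v$ of depth $r+1$ in the additional tree. This fixes $\iota_{b(o)}\varphi(\bT_r)$. The clauses below $v$ that are filled from $V$ and from $V_{b(v)}$ form independent Poisson processes with total intensities $K\lambda(s+y(1-s))$ and $K\lambda(1-s)(1-y)$. By \eqref{prod} and \eqref{log}, the mean changes of $F$ caused by one more clause of either kind differ by
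$$
\Bigl|\sum_{k\geq1}\pi_k\,\e_g\bigl\la g_k(\sigma_v^1,\ldots,\sigma_v^k)\bigl(Q_k^{K-1}-Q_{k,b(v)}^{K-1}\bigr)\bigr\ra\Bigr|\leq Kd_{b(v)}(S^+),
$$
where $S^+$ is $S$ with the additional tree. Integrating over $y$, we get
$$
|B_0(0)|+|B_\gamma(0)|\leq L\,\e\sum_vd_{b(v)}(S^+)+o(1),
$$
where the additional tree now has uniformly random $(y,x)$. It thus has the same law as the trees that are already attached in $S$. By the Mecke formula for the trees,
$$
\e\sum_vd_{b(v)}(S^+)=\frac1\omega\sum_b\e\,Y_b\,d_b(S),
$$
where $Y_b$ is the total number of vertices of depth $r+1$ and label $b$ in the trees of $S$. Given the shape of a tree, each label has law $(w_b)$. Since $\omega w_b\geq1$, it follows that
$$
\e Y_b^2\leq L\bigl(\omega w_b+(\omega w_b)^2\bigr)\leq L(\omega w_b)^2 .
$$
By the Cauchy-Schwarz and Jensen inequalities,
$$
|B_0(0)|+|B_\gamma(0)|\leq L\sum_bw_b\bigl(\e\,d_b(S)^2\bigr)^{1/2}+o(1)\leq LD^{1/K}+o(1).
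$$
Combining this with \eqref{Bs} proves the lemma. \qed

\subsection{Proof of Proposition \ref{prop2}}

First take $a=0$ and $\ell$ blocks of size $N$. Lemma \ref{lem5} and \eqref{ends} give $P_{\ell N}(0)\geq P_N(0)-o(1)$ as $N\to\infty$, uniformly in $\ell$. The increments of $nP_n(0)$ are bounded, so $\liminf_nP_n(0)\geq\limsup_NP_N(0)$. This is the usual proof that $P$ exists.

Now fix $a\in(0,1]$ and let $\gamma=a^{1/(4K)}$. Let $N_+$ and $N_-$ tend to infinity along sequences that realize the upper limits of $P_N(a)$ and $P_N(-a)$. Take $N_-$ blocks of size $N_+$ with sign $+1$, and $N_+$ blocks of size $N_-$ with sign $-1$. Then $\sum_bw_b\iota_b=0$ and, by \eqref{ends},
\begin{equation}\label{half}
f(0,a)=\frac12\bigl(P_{N_+}(a)+P_{N_-}(-a)\bigr)+o(1).
\end{equation}
Both $f(0,0)$ and $f(1,0)$ tend to $P$, so $f(1,a')-f(0,a')\leq2a+o(1)$ for $0\leq a'\leq a$. By Lemma \ref{lem5}, this implies that $\int_0^1D(s,a')\,ds\leq La+o(1)$. Hence there is $s\in[0,\sqrt a\,]$ such that
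$$
\frac1a\int_0^aD(s,a')\,da'\leq L\sqrt a+o(1).
$$
We go from $(0,a)$ to $(1,0)$ through the points $(s,a)$ and $(s,0)$. On the first and last segments we use Lemma \ref{lem5}, and on the middle one we use Lemma \ref{lem6} and Jensen's inequality. This gives
\begin{align*}
f(0,a)&\leq f(s,a)+La^{3/2}+o(1),\\
f(s,a)&\leq f(s,0)+a\Bigl(\kappa\gamma+\frac{La^{1/(2K)}}\gamma\Bigr)+o(1),\\
f(s,0)&\leq f(1,0)+o(1)=P+o(1).
\end{align*}
With our choice of $\gamma$, these add up to $f(0,a)\leq P+L(1+\kappa)a^{1+1/(4K)}+o(1)$. In view of \eqref{half}, the proposition follows. \qed

\end{document}
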